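\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title{Waring--Goldbach problem in short intervals: six squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta>0.55$. We prove that every sufficiently large integer $n\equiv6\pmod{24}$ can be written as
\[
n=p_1^2+\cdots+p_6^2
\]
with primes satisfying $|p_i-\sqrt{n/6}|\le n^{\theta/2}$. Seven squares were previously needed in intervals this short. Under the generalized Riemann hypothesis the result holds for every $\theta>1/2$, and the number $1/2$ cannot be lowered. The main step is an unconditional restriction estimate, with an exponent smaller than $6$, for the squares of the integers in $(x,x+x^\theta]$. It holds for every $\theta>1/2$ and for arbitrary bounded coefficients.
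\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$. Hua \cite{Hua} found a modulus $R_k$ such that, when $s>2^k$, all large $n\equiv s\pmod{R_k}$ are sums of $s$ $k$-th powers of primes. For squares one has $R_2=24$. The short interval form of the problem asks for primes with
\begin{equation}\label{system}
n=p_1^k+\cdots+p_s^k,\qquad |p_i-X|\le X^\theta\quad(1\le i\le s),\qquad X=(n/s)^{1/k}.
\end{equation}
Let $\theta_{k,s}$ be the infimum of those $\theta$ for which \eqref{system} is soluble for all large $n\equiv s\pmod{R_k}$. An argument going back to Wright \cite{Wr} shows that $\theta_{k,s}\ge1/2$. Indeed, for $k=2$ the system implies $p_1+\cdots+p_s=\sqrt{sn}+O(X^{2\theta-1})$, and for $\theta<1/2$ this forces $\sqrt{sn}$ to be close to an integer.

We recall what is known for squares. Kumchev and Li \cite{KLi} proved that $\theta_{2,5}\le8/9$ and $\theta_{2,6}\le17/20$. We know of no smaller exponent for six squares in the literature, although \cite{WW,KL} bound the number of exceptional $n$ for somewhat shorter intervals. With more variables there has been much more progress. Wei and Wooley \cite{WW} obtained $\theta_{2,7}\le19/24$, Kumchev and Liu \cite{KL} obtained $\theta_{2,7}\le31/40$, and Matom\"aki and Shao \cite{MS} obtained $\theta_{2,9}\le2/3$. Salmensuu \cite{Sal} brought in the transference principle of Green \cite{Gr} and of Matom\"aki, Maynard and Shao \cite{MMS}, and reached $\theta_{2,7}\le893/1386$. Finally Wang \cite[Theorem 1]{Wang} showed, for all $k\ge2$ and $\theta>1/2$, that \eqref{system} is soluble when
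\[
s>\max\Bigl\{\frac2{\alpha^-\theta},\,k(k+1)\Bigr\}.
\]
Here $\alpha^-$ is a lower bound for the density of the primes in short intervals and progressions. In particular $\theta_{2,7}\le0.55$.

The number $k(k+1)$ is the critical exponent in Vinogradov's mean value theorem, and the inequality is strict because transference requires a sharp moment estimate of some order less than $s$. We show that for squares the critical number of variables is already enough, in the whole range $\theta>1/2$.

\begin{Theorem}\label{main}
Let $1/2<\theta<1$ and $\alpha^->0$. Assume that for any fixed $\eps>0$ and fixed coprime positive integers $c,d$, and for all large $X$, every interval $I\subset[X-X^\theta,X+X^\theta]$ with $|I|\ge\eps X^\theta$ satisfies
\begin{equation}\label{hyp}
\#\{p\in I:\ p\equiv c\ (\mathrm{mod}\ d)\}\ge\frac{\alpha^-|I|}{\phi(d)\log X}.
\end{equation}
Let $k=2$ and
\[
s>\max\Bigl\{\frac2{\alpha^-\theta},\,5\Bigr\}.
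\]
Then for every sufficiently large $n\equiv s\pmod{24}$ the number of solutions of \eqref{system} is $\gg X^{(s-1)\theta-1}(\log X)^{-s}$.
\end{Theorem}

The assumption follows from the one made in \cite{Sal,Wang}. By \cite[Theorem 10.3]{Har} it holds with $\alpha^-=0.99$ when $\theta>0.55$. Under the generalized Riemann hypothesis it holds with the same $\alpha^-$ for all $\theta>1/2$. In both cases $2/(\alpha^-\theta)<6$.

\begin{Corollary}
\begin{enumerate}
\item We have $\theta_{2,6}\le0.55$. Thus for every $\eps>0$, all sufficiently large $n\equiv6\pmod{24}$ are sums of six squares of primes with $|p_i-\sqrt{n/6}|\le n^{11/40+\eps}$.
\item Under the generalized Riemann hypothesis, $\theta_{2,6}=1/2$.
\end{enumerate}
\end{Corollary}

An even moment of an exponential sum over primes is at most the same moment of the sum over all integers. This is how Vinogradov's mean value theorem enters \cite{Sal,Wang}. For six squares we need an exponent strictly between $5$ and $6$, where no such comparison is available. Our second result supplies the missing estimate.

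\begin{Theorem}\label{restr}
Let $1/2<\theta<1$ and $r_0=6-10^{-4}(2\theta-1)$. Let $x,H$ be positive integers with $x^\theta\le H\le4x^\theta$, and let $|a(h)|\le1$. Then for every $\eps>0$,
\[
\int_0^1\Bigl|\sum_{1\le h\le H}a(h)e\bigl(\alpha(x+h)^2\bigr)\Bigr|^{r_0}\dd\alpha\ll_{\theta,\eps}H^{r_0-1}x^{-1+\eps}.
\]
\end{Theorem}

We have not optimized the constant $10^{-4}$. When $|a(h)|=1$ and $r\ge2$, the $r$-th moment is at least $H^{r/2}$, so the estimate is false for exponents $2\le r<2+2/\theta$. Hence the exponent must tend to $6$ as $\theta\to1/2$. For $\theta\le2/3$ it also follows that six is the least number of squares that a restriction estimate of this kind can give. One expects five squares to suffice for all $\theta>1/2$. We do not prove this, and we obtain nothing new for $k\ge3$.

The sum in Theorem \ref{restr} is a two-dimensional Weyl sum restricted to a line in the torus. If $a\equiv1$, then translating $h$ shows that large values on this line reappear on many other lines, and the sixth moment over the torus has no room for all of them. This use of translation is due to Wooley \cite{Woo}. General coefficients have no translation symmetry. However, we prove in Section 4 that any bounded sequence with a nearly maximal sixth moment correlates with many of its short translates, up to linear phases. In Section 5 we apply this to a sequence dual to the set of large values, after which the translation argument can be carried out.

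Several ingredients are borrowed. Section 4 uses Gowers's form of the Cauchy--Schwarz argument \cite{Gow}, and its first step was suggested by the square functions of Guth, Maldague and Wang \cite{GMW}. Applying an inverse theorem to a dual function is a device used by Peluse and Prendiville \cite{PP}. We also quote the small cap decoupling theorem of Demeter, Guth and Wang \cite{DGW}. The deduction of Theorem \ref{main} in Section 3 follows the plan of \cite{Sal,Wang}, with Bourgain's argument \cite{Bo89} for removing the factor $x^\eps$.

\section{Notations}

The letter $p$ denotes a prime, and $\eps$ an arbitrarily small positive number which may vary from line to line. We write $[N]=\{1,\dots,N\}$, $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. The distance from $t$ to the nearest integer is $\|t\|$, the number of prime divisors of $q$ is $\omega(q)$, and $\E$ denotes an average over a finite set. Implied constants may depend on $\theta,s,\alpha^-,\eps$ and on the exponent of the moment under discussion.

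We use counting measure on $\Z$ and Haar probability measure on $\T$ and $\T^2$. The measure of $U\subset\T$ is $|U|$. For finitely supported $a,b:\Z\to\mathbb C$ put
\[
\widehat a(\alpha)=\sum_ha(h)e(h\alpha),\qquad a*b(n)=\sum_ha(h)b(n-h),
\]
\[
\langle a,b\rangle=\sum_ha(h)\overline{b(h)},\qquad \Delta_ta(h)=a(h+t)\overline{a(h)}.
\]
The operations $\Delta_t$ commute with each other. We call $a$ \emph{$1$-bounded} if $|a(h)|\le1$ for all $h$.

\section{Proof of Theorem \ref{main}}

In this section we assume Theorem \ref{restr}. Fix $\sigma<\theta$ and $\kappa\in(0,1)$ with $\alpha^-\sigma/2>1/s+\kappa$. Let $w\ge3$ be a large constant, put $W=2\prod_{p\le w}p$, and let $n\equiv s\pmod{24}$ be large in terms of $w$. Write $X=\sqrt{n/s}$.

There are $c_1,\dots,c_s\in[2W]$, coprime to $W$, with $c_1^2+\cdots+c_s^2\equiv n\pmod{2W}$. Indeed, modulo $24$ we may take every $c_i$ equal to $1$. Modulo a prime $p\ge5$, every residue is a sum of $s$ nonzero squares by the Cauchy--Davenport theorem. Put
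\[
n'=\frac{n-c_1^2-\cdots-c_s^2}{2W},\qquad N=\Bigl\lfloor\frac{X^{1+\theta}}{2W}\Bigr\rfloor,\qquad m=\Bigl\lceil\frac{n'-N}s\Bigr\rceil,
\]
so that $n'-sm\in[N/2,N]$. For $c\in\{c_1,\dots,c_s\}$ define
\[
P(t)=\frac{t^2-c^2}{2W}-m,\qquad \cT=\{t\ge1:\ t\equiv c\ (\mathrm{mod}\ W),\ P(t)\in[N]\}.
\]
We have $2Wm=X^2-2WN/s+O_w(1)$. Therefore, when $0\le u<v\le N$, the real $t>0$ with $u<P(t)\le v$ form a subinterval of $[X-X^\theta,X+X^\theta]$ of length
\begin{equation}\label{length}
\frac{W(v-u)}X\bigl(1+O(X^{\theta-1})\bigr).
\end{equation}
Moreover
\begin{equation}\label{perm}
P(c+Wu)-P(c+Wv)=(u-v)\bigl(c+\tfrac W2(u+v)\bigr),
\end{equation}
and for integers $u,v$ the last factor is coprime to $W$. So $u\mapsto P(c+Wu)$ permutes the residues modulo any $w$-smooth number.

We use Selberg's sieve, written in terms of the Ramanujan sums $c_q(t)$. Let $z=X^{\sigma/2}$ and
\[
\cJ=\sum_{\substack{q\le z\\(q,W)=1}}\frac{\mu^2(q)}{\phi(q)},\qquad
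\rho(t)=\frac1{\cJ}\biggl(\sum_{\substack{q\le z\\(q,W)=1}}\frac{\mu(q)c_q(t)}{\phi(q)}\biggr)^2.
\]
It is standard that $\frac{\phi(W)}W\log z\le\cJ\ll\log X$. We have $\rho(p)=\cJ$ for $p>z$. By the orthogonality of Ramanujan sums, $\rho$ has mean value $1$ on the class $c$ modulo $W$. Expanding the square gives $\rho(t)=\sum_{d\mid t}\lambda_d$, where $\lambda_d\ll X^\eps$, and $\lambda_d=0$ unless $d\le X^\sigma$ and $(d,W)=1$.

Define $f=f_c$ and $\nu=\nu_c$ on $[N]$ by
\[
f(P(t))=X\cJ\,1_{t\text{ prime}},\qquad \nu(P(t))=X\rho(t)\qquad(t\in\cT),
\]
both functions being zero elsewhere. Then $0\le f\le\nu$.

Let $Q=X^{\min\{\theta-\sigma,1-\theta\}/10}$. The major arcs $\mathfrak M$ consist of the points $a/q+\beta$ with $(a,q)=1$, $q\le Q$ and $|\beta|\le Q/N$.

\begin{Lemma}[Fourier transform of the majorant]\label{fourier}
There is $\tau\in(0,1/20]$, independent of $w$, such that $|\widehat\nu(\alpha)|\le NX^{-\tau}$ for $\alpha\notin\mathfrak M$, and
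\[
\bigl|\widehat\nu(a/q+\beta)-V(a/q)\widehat{1_{[N]}}(\beta)\bigr|\le NX^{-\tau}
\]
on $\mathfrak M$. Here $V(0)=1$, $V(a/q)=0$ when $(q,W)>1$, and always $|V(a/q)|\le16^{\omega(q)}q^{-1/2}$.
\end{Lemma}

\begin{Lemma}[Restriction estimate]\label{sharp}
For fixed $r>r_0$ we have $\|\widehat f\|_r^r\ll N^{r-1}$, with an implied constant independent of $w$.
\end{Lemma}

We combine these with Salmensuu's transference principle \cite[Lemma 1 of the arXiv version]{Sal}.

\begin{Lemma}[Transference]\label{transfer}
Let $s\ge3$, $0<\kappa<1$, $s-1<r<s$ and $C\ge1$. There is $\eta>0$ with the following property. Suppose that each of $f_1,\dots,f_s:[N]\to\R_{\ge0}$ satisfies
\begin{enumerate}
\item $\E_{j\in\mathcal P}f_i(j)\ge1/s+\kappa$ for all progressions $\mathcal P\subset[N]$ with $|\mathcal P|\ge\eta N$;
\item $f_i\le\nu_i$ for some $\nu_i$ on $[N]$ with $\|\widehat{\nu_i}-\widehat{1_{[N]}}\|_\infty\le\eta N$;
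\item $\|\widehat{f_i}\|_r^r\le CN^{r-1}$.
\end{enumerate}
Then $f_1*\cdots*f_s(j)\gg_{s,\kappa}N^{s-1}$ for every integer $j\in[N/2,N]$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Since $s\ge6>r_0$, we can choose $r\in(s-1,s)$ with $r>r_0$. Lemma \ref{sharp} gives condition (3) with $C$ independent of $w$. Thus $\eta$ may be fixed before $w$ is chosen.

We have $|\widehat{1_{[N]}}(\alpha)|\le N/Q$ outside the major arc around $0$. So Lemma \ref{fourier} shows that $\|\widehat\nu-\widehat{1_{[N]}}\|_\infty\ll w^{-1/3}N$, and condition (2) holds when $w$ is large.

A progression $\mathcal P$ as in condition (1) has common difference $q\le2/\eta$, and we may assume that $w\ge2/\eta$. By \eqref{length} and \eqref{perm}, the $t\in\cT$ with $P(t)\in\mathcal P$ are the members of one reduced class modulo $qW$ in an interval of length $(1+o(1))qW|\mathcal P|/X$. As $\phi(qW)=q\phi(W)$, assumption \eqref{hyp} gives
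\[
\E_{j\in\mathcal P}f(j)\ge(\alpha^--o(1))\frac{W\cJ}{\phi(W)\log X}\ge\frac{\alpha^-\sigma}2-o(1)\ge\frac1s+\kappa.
\]

Hence $f_{c_1}*\cdots*f_{c_s}(n'-sm)\gg N^{s-1}$. Each nonzero term of this convolution equals $(X\cJ)^s$ and comes from its own solution of \eqref{system}. Since $w$ is a constant, the theorem follows.
\end{proof}

For the minor arcs we need two standard facts \cite[Proposition 4.3 and Lemma 4.5]{GT}. There is an absolute constant $C$ such that the following hold for $0<\delta<1/2$.
\begin{itemize}
\item[(i)] If $|\sum_{v\le M}e(\beta_1v+\beta_2v^2)|\ge\delta M$, then some $1\le q\le\delta^{-C}$ satisfies $\|q\beta_j\|\le\delta^{-C}M^{-j}$ for $j=1,2$.
\item[(ii)] Let $j\in\{1,2\}$ and $\xi\le\delta^C$. If $\|\beta d^j\|\le\xi$ for at least $\delta M$ integers $d\in[M]$, then some $1\le q\le\delta^{-C}$ satisfies $\|q\beta\|\le\delta^{-C}\xi M^{-j}$.
\end{itemize}

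\begin{proof}[Proof of Lemma \ref{fourier}]
\emph{Minor arcs.} Let $\tau$ be small and suppose that $|\widehat\nu(\alpha)|>NX^{-\tau}$. We write $A\lesssim B$ for $A\ll_wX^{O(\tau)}B$. Expand $\rho$ and divide the range of $d$ dyadically. We find $M\le X^\sigma$ and $\gtrsim M$ integers $d\in[M,2M)$, coprime to $W$, with
\[
\Bigl|\sum_{t\in\cT,\ d\mid t}e(\alpha P(t))\Bigr|\gtrsim X^\theta/M.
\]
Here $t=t_d+Wdv$, where $t_d=X+O(X^\theta)$ is an integer and $v$ runs over an initial segment of $\asymp_wX^\theta/M$ positive integers. Also $P(t)=P(t_d)+dt_dv+\frac W2d^2v^2$. By (i) and the pigeonhole principle, a single $q_0\lesssim1$ satisfies
\[
\|q_0\alpha d^2\|\lesssim M^2X^{-2\theta},\qquad \|q_0\alpha dt_d\|\lesssim MX^{-\theta}
\]
for $\gtrsim M$ of these $d$. As $\sigma<\theta$, we may apply (ii) to the first inequality. It gives a multiple $q_1\lesssim1$ of $q_0$ with $q_1\alpha\equiv\beta\pmod1$ and $|\beta|\lesssim X^{-2\theta}$. The second inequality now implies $\|\beta Xd\|\lesssim MX^{-\theta}$. By (ii) again, $\|q_2\beta X\|\lesssim X^{-\theta}$ for some $q_2\lesssim1$. But $|q_2\beta X|\lesssim X^{1-2\theta}$, so $|q_2\beta X|<1/2$ and therefore $|\beta|\lesssim X^{-1-\theta}$. Thus $\alpha\in\mathfrak M$ if $\tau$ is small in terms of $\theta$ and $\sigma$.

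\emph{Major arcs.} Let $V(a/q)$ be the mean value of the periodic function $\rho(t)e(aP(t)/q)$ on the class $t\equiv c\pmod W$. Then $V(0)=1$ and $|V(a/q)|\le1$. On this class the function $1_{d\mid t}\,e(aP(t)/q)$ has $q$ nonzero terms in each period of length $dqW$. So \eqref{length} gives, for $u\in[N]$ and $q\le Q$,
\[
\sum_{j\le u}\nu(j)e(aj/q)=V(a/q)u+O\bigl(NX^{\theta-1}+QX^{1+\sigma+\eps}\bigr)=V(a/q)u+O_w(NQ^{-8}).
\]
The stated approximation follows by partial summation, after decreasing $\tau$ if necessary.

If $(q,W)>1$, use the Chinese remainder theorem to split off the $w$-smooth part of $q$. The corresponding factor of $V(a/q)$ vanishes by \eqref{perm}.

Now let $(q,W)=1$. Factor each modulus in the definition of $\rho$ as $q'q''$ with $q'\mid q$ and $(q'',q)=1$. For each $q'$ the sum over $q''$ has mean square at most $\cJ$ on every class modulo $qW$, while $|c_{q'}(t)|\le\phi(q')$. Hence the mean value of $\rho$ on such a class is at most $4^{\omega(q)}$, and it depends only on which prime factors of $q$ divide $t$. By M\"obius inversion this mean value equals $\sum_db_d1_{d\mid t}$, where $d$ runs over the squarefree divisors of $q$ and $|b_d|\le8^{\omega(q)}$. Detect $d\mid t$ by additive characters. Since $q$ is odd, the resulting normalized Gauss sums all have modulus $q^{-1/2}$. This gives $|V(a/q)|\le16^{\omega(q)}q^{-1/2}$.
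\end{proof}

\begin{proof}[Proof of Lemma \ref{sharp}]
We have $|\widehat f(2W\alpha)|=X\cJ|\sum_{p\in\cT}e(\alpha p^2)|$. Theorem \ref{restr}, with $x=\lfloor X-X^\theta\rfloor-1$ and $H=\lceil3x^\theta\rceil$, therefore gives $\|\widehat f\|_{r_0}^{r_0}\ll_wN^{r_0-1}X^\eps$. Since $r>r_0$, the set where $|\widehat f|\le2NX^{-\tau/3}$ contributes $o(N^{r-1})$ to $\|\widehat f\|_r^r$. Also $r>5$ and $|\widehat f|\le\widehat\nu(0)\le2N$. So it is enough to prove, uniformly in $w$, that
\begin{equation}\label{spectrum}
|\{\alpha:|\widehat f(\alpha)|\ge\delta N\}|\ll\delta^{-5}N^{-1}\qquad(X^{-\tau/3}\le\delta\le1).
\end{equation}

We follow \cite{Bo89}. Let $\alpha_1,\dots,\alpha_S$ be a maximal $1/N$-separated subset of the set in \eqref{spectrum}. From $f\le\nu$ and the Cauchy--Schwarz inequality,
\[
\delta^2S^2N\le2\sum_{i,j}|\widehat\nu(\alpha_i-\alpha_j)|.
\]
Let $Z=C\delta^{-5}$, where $C$ is a large absolute constant. In Lemma \ref{fourier} we have $|V(a/q)|^2\ll q^{-19/20}$. The error terms and the arcs with $q>Z$ contribute $O(S^2N(X^{-\tau}+Z^{-2/5}))$, which the left side absorbs. Apply the Cauchy--Schwarz inequality to the remaining terms, and use the Poisson kernel estimate $(1+N\|\beta\|)^{-2}\ll N^{-1}\sum_ye^{-|y|/N}e(y\beta)$. With $D(y)=\#\{q\le Z:q\mid y\}$ we get
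\begin{align*}
\delta^4S^2&\ll Z^{1/20}\sum_{i,j}\sum_{q\le Z}\frac1q\sum_{a=1}^q\bigl(1+N\|\alpha_i-\alpha_j-a/q\|\bigr)^{-2}\\
&\ll\frac{Z^{1/20}}N\sum_{y\in\Z}e^{-|y|/N}D(y)\Bigl|\sum_ie(y\alpha_i)\Bigr|^2.
\end{align*}
By the large sieve, the terms with $D(y)\le Z^{1/20}$ contribute $O(Z^{1/10}S)$. For every fixed $l$,
\[
\sum_{y\ne0}e^{-|y|/N}D(y)^l\le2N\sum_{q_1,\dots,q_l\le Z}\frac1{[q_1,\dots,q_l]}\ll_lN(\log Z)^{O_l(1)}.
\]
Take $l$ large and note that $Z^3\le N$. The other terms, including $y=0$, then contribute $O(S^2/Z)$, and this too is absorbed when $C$ is large. Hence $S\ll\delta^{-4}Z^{1/10}\ll\delta^{-5}$, which proves \eqref{spectrum}.
\end{proof}

\section{An inverse theorem for the sixth moment}

From now on $x$ and $H$ are as in Theorem \ref{restr}, and we may assume that $x$ is large. Put
\[
R=H^2/x,\qquad\text{so that}\qquad x^{2\theta-1}\le R\le H\le x.
\]
A \emph{sequence} will mean a function $a:\Z\to\mathbb C$ supported on $[H]$. We write
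\[
S_a(\alpha)=\sum_ha(h)e\bigl(\alpha(x+h)^2\bigr).
\]
For $h,h+d\in[H]$ we have $(x+h+d)^2-(x+h)^2=dz$ with $z=2x+2h+d$. This leads to the equation
\begin{equation}\label{dz}
d_1z_1+d_2z_2=y,\qquad |d_i|<H,\quad 2x<z_i\le2x+2H.
\end{equation}

\begin{Lemma}\label{count}
When $y=0$, equation \eqref{dz} has $O(x^\eps H^2)$ integer solutions. When $y\ne0$ and $1\le Z\le H$, it has $O(x^\eps H(1+ZH/x))$ solutions with $\max(|d_1|,|d_2|)\le Z\gcd(d_1,d_2)$. Consequently, for any sequence $b$ and any $1$-bounded sequence $a$,
\begin{equation}\label{mixed}
\int_\T|S_b|^2|S_a|^4\ll x^\eps\bigl(HR\|b\|_1^2+H^2\|b\|_2^2\bigr).
\end{equation}
In particular $\int_\T|S_a|^6\ll x^\eps RH^3$.
\end{Lemma}

\begin{proof}
There are $O(H^2)$ solutions with $d_1=d_2=0$, and they occur only for $y=0$. Otherwise write $d_i=ge_i$, where $g\ge1$ and $e_1,e_2$ are coprime. Let $D\le\max(|e_1|,|e_2|)<2D$, with $D\le H/g$ a power of two. Then $e_1+e_2=y/(2gx)+O(DH/x)$, which leaves $O(D(1+DH/x))$ pairs $(e_1,e_2)$. For each of them the solutions $(z_1,z_2)$ differ by multiples of $(e_2,-e_1)$, so there are $O(H/D)$ of these. Thus each pair $(g,D)$ accounts for $O(H(1+DH/x))$ solutions.

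If $y=0$, sum over $g\le H$ and $D\le H/g$, and use $R\le H$. If $y\ne0$, then $g\mid y$ and $|y|\ll xH$, so there are $O(x^\eps)$ choices of $g$, and we sum over $D\le Z$. This proves the two counting statements.

Taking $Z=H$, we see that the Fourier coefficients of $|S_a|^4$ are $O(x^\eps HR)$ at nonzero frequencies and $O(x^\eps H^2)$ at zero. Expanding $|S_b|^2$ gives \eqref{mixed}.
\end{proof}

For a positive integer $Y$ and a sequence $a$, define
\[
\cU_Y(a)=\frac1{HY}\sum_{|y|\le Y}\ \max_{\xi\in\T}\Bigl|\sum_ha(h+y)\overline{a(h)}e(\xi h)\Bigr|.
\]
The next result says that the sixth moment can be close to $RH^3$ only when $\cU_Y(a)$ is large.

\begin{Proposition}\label{inverse}
Let $K,Y$ be positive integers with $K^5\le Y\le R$. If $a$ is a $1$-bounded sequence with $\cU_Y(a)\le K^{-5}$, then
\[
\int_\T|S_a|^6\ll x^\eps K^{-1/8}RH^3.
\]
\end{Proposition}

\begin{proof}
\emph{Step 1. Shortening the differences.} Put $L=\lfloor H/K\rfloor$ and
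\[
E_d(\alpha)=\sum_h\Delta_da(h)\,e\bigl(\alpha d(2x+2h+d)\bigr).
\]
Then $|S_a|^2=\sum_dE_d$, while van der Corput's inequality gives $|S_a|^2\ll K\sum_{|d|<L}(1-|d|/L)E_d$. We use the inequality twice and the identity once, and obtain
\begin{equation}\label{vdc}
\int_\T|S_a|^6\ll K^2\sum_{|d_1|,|d_2|<L}\ \sum_{d_3}|T(\bd)|.
\end{equation}
Here $T(\bd)$ is the sum of $\Delta_{d_1}a(h_1)\Delta_{d_2}a(h_2)\Delta_{d_3}a(h_3)$ over the integer solutions of
\begin{equation}\label{linear}
\sum_{i=1}^3d_i(2x+2h_i+d_i)=0.
\end{equation}
In a nonzero term each bracket lies in $(2x,2x+2H]$. Hence $T(\bd)=0$ unless $|d_3|\le4L$ and $|d_1+d_2+d_3|\le6R/K$.

Let $Z=LK^{-1/8}$. By Lemma \ref{count}, the triples with $d_1=0$ contribute $O(x^\eps H^3)$ to the sum in \eqref{vdc}. Next consider the triples with $d_1\ne0$ and $\max(|d_2|,|d_3|)\le Z\gcd(d_2,d_3)$. Fixing $d_1,h_1$ and applying Lemma \ref{count}, we see that they contribute $O(x^\eps LH^2(1+ZH/x))$. Since $K^5\le R$, both amounts are $O(x^\eps K^{-17/8}RH^3)$, which is acceptable. Call the other triples with $T(\bd)\ne0$ \emph{good}.

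\emph{Step 2. Passing to a box norm.} Equation \eqref{linear} is unchanged when we add $u(d_2,-d_1,0)+v(d_3,0,-d_1)$ to $(h_1,h_2,h_3)$. So $T(\bd)$ is also the sum, over the solutions of \eqref{linear}, of
\[
\E_{u,v\in[K]}\,\Delta_{d_1}a(h_1+ud_2+vd_3)\,\Delta_{d_2}a(h_2-ud_1)\,\Delta_{d_3}a(h_3-vd_1).
\]
This average vanishes unless $|h_2|,|h_3|\le2H$. Two applications of the Cauchy--Schwarz inequality bound it by $\Gamma_\bd(h_1)$, where
\[
\Gamma_\bd(h)^4=\E_{u,u'\in[K]}\Bigl|\E_{v\in[K]}\,\Delta_{d_1}a(h+ud_2+vd_3)\overline{\Delta_{d_1}a(h+u'd_2+vd_3)}\Bigr|^2.
\]
If $\bd$ is good, each $h_1$ belongs to $O(H/Z)$ solutions of \eqref{linear} with $|h_2|,|h_3|\le2H$. Therefore
\begin{equation}\label{good}
T(\bd)\ll K^{9/8}\sum_h\Gamma_\bd(h).
\end{equation}

Let $M=\lfloor Y/K\rfloor$. Choose an interval $I$ of $\asymp R/K$ integers which contains all those of modulus at most $6R/K$, and which is a disjoint union of blocks of $M$ consecutive integers. The good triples lie in the set
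\[
\mathcal D=\{\bd:\ |d_1|,|d_2|<L,\ d_1+d_2+d_3\in I\}.
\]
We claim that
\begin{equation}\label{claim}
\E_{\bd\in\mathcal D}\sum_h\Gamma_\bd(h)^4\ll H/K.
\end{equation}
For $\bd\in\mathcal D$ the function $\Gamma_\bd$ is supported on $O(H)$ integers, and $|\mathcal D|\ll RH^2K^{-3}$. So \eqref{good}, \eqref{claim} and H\"older's inequality bound the sum of $|T(\bd)|$ over good triples by
\[
\ll K^{9/8}\cdot RH^2K^{-3}\cdot HK^{-1/4}=K^{-17/8}RH^3.
\]
By \eqref{vdc} the proposition follows from the claim.

\emph{Step 3. Proof of \eqref{claim}.} Expanding and translating $h$, we have
\[
\sum_h\Gamma_\bd(h)^4=\E_{u,u',v,v'\in[K]}\sum_h\Delta_{(v-v')d_3}\Delta_{(u-u')d_2}\Delta_{d_1}a(h).
\]
The terms with $u=u'$ or $v=v'$ contribute $O(H/K)$. It remains to show that, for fixed integers $u,v$ with $0<|u|,|v|<K$,
\[
\Sigma:=\Bigl|\E_{\bd\in\mathcal D}\sum_h\Delta_{vd_3}\Delta_{ud_2}\Delta_{d_1}a(h)\Bigr|\ll H/K.
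\]
The point is that $d_3$ still runs over an interval when $d_1$ and $d_2$ are fixed. Put
\[
\Phi(d,t)=\sum_{h\in\Z}\bigl|\E_{j\in[M]}\,\Delta_t\Delta_da(h+vj)\bigr|^2.
\]
By the Cauchy--Schwarz inequality in $h$, the average of the inner sum in $\Sigma$ over a block of $M$ consecutive values of $d_3$ has modulus at most $(H\Phi(d_1,ud_2))^{1/2}$. Since $\Phi\ge0$ and $u\ne0$, it follows that
\[
\Sigma^2\ll\frac H{L^2}\sum_{d,t\in\Z}\Phi(d,t)=\frac H{L^2}\,\E_{j,j'\in[M]}\sum_{d,t,h}\Delta_t\Delta_d\Delta_{v(j-j')}a(h).
\]
Any $1$-bounded sequence $b$ satisfies $\sum_{d,t,h}\Delta_t\Delta_db(h)=\|\widehat b\|_4^4\le H^2\|\widehat b\|_\infty$. The number $y=v(j-j')$ has $|y|\le Y$, and it takes each value for at most $M$ pairs $(j,j')$. Hence
\[
\Sigma^2\ll\frac{H^3}{L^2M}\sum_{|y|\le Y}\|\widehat{\Delta_ya}\|_\infty\ll K^3H^2\,\cU_Y(a)\le H^2K^{-2},
\]
as required.
\end{proof}

\section{Proof of Theorem \ref{restr}}

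For a sequence $a$ let
\[
F_a(\xi,\alpha)=\sum_ha(h)e(\xi h+\alpha h^2),
\]
so that $|S_a(\alpha)|=|F_a(2x\alpha,\alpha)|$. Put $r_1=2+2/\theta$, and note that $H^{r_1/2}\asymp xH$. We quote two estimates for $1$-bounded $a$:
\begin{align}
\int_{\T^2}|F_a|^6&\ll x^\eps H^3,\label{vmvt}\\
\int_{\T\times I}|F_a|^{r_1}&\ll x^\eps R^{-1}H^{r_1/2}\qquad\text{for every arc $I$ of length $1/R$}.\label{smallcap}
\end{align}
The first is the classical quadratic case of Vinogradov's mean value theorem; see also \cite{Bo93}. The second is small cap decoupling. Indeed, \cite[Corollary 3.2]{DGW} shows, for coefficients of modulus one, that the mean of $|F_a(t_1/H,t_2/H^2)|^{r_1}$ over any square of diameter $H^{1/\theta}\asymp x$ is $O(x^\eps H^{r_1/2})$. This gives \eqref{smallcap} by periodicity in $t_1$, since a $1$-bounded sequence is the average of two sequences of modulus one on $[H]$.

Partition $\T^2$ into $H^3$ boxes $B$ of dimensions $H^{-1}\times H^{-2}$. The polynomial $F_a$ is unchanged by convolution with a product of two de la Vall\'ee Poussin kernels, and this product is $O(H^3(1+H\|\xi\|)^{-2}(1+H^2\|\alpha\|)^{-2})$. Let $r\ge1$, and let $I$ be an arc with $H^{-2}\le|I|\le1$. Jensen's inequality gives
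\begin{equation}\label{sample}
\sum_{B\cap(\T\times I)\ne\emptyset}\sup_B|F_a|^r\ll H^3\int_{\T^2}\frac{|F_a(\xi,\alpha)|^r\dd\xi\dd\alpha}{1+H^2\operatorname{dist}(\alpha,I)}\ll x^\eps H^3\sup_{|I'|=|I|}\int_{\T\times I'}|F_a|^r,
\end{equation}
where $I'$ runs over arcs.

We shall consider lines $\alpha\mapsto(\ell(\alpha),\alpha)$, where $\ell(\alpha)=2(x-y)\alpha+\xi$ for an integer $|y|\le R$. As $\alpha$ moves through an arc of length $H^{-2}$, the point $\ell(\alpha)$ moves at speed $\asymp x$ through a distance $O(1/R)$. So every box $B$ satisfies
\begin{equation}\label{time}
|\{\alpha:(\ell(\alpha),\alpha)\in B\}|\ll(xH)^{-1}.
\end{equation}
Combining \eqref{smallcap}, \eqref{sample} and \eqref{time} yields the following.

\begin{Lemma}[Short arcs]\label{arcs}
If $a$ is a $1$-bounded sequence and $I$ is an arc of length $1/R$, then $\int_I|S_a|^{r_1}\ll x^\eps H^{r_1/2}$. Thus for $\delta>0$,
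\[
|\{\alpha\in I:|S_a(\alpha)|\ge\delta H\}|\ll x^\eps\delta^{-r_1}(xH)^{-1}.
\]
\end{Lemma}

Over a set of $\alpha$ that is not concentrated in short arcs, lines of different slopes rarely meet the same box. This gives a saving on average over the slope.

\begin{Lemma}[Averaging over lines]\label{lines}
Let $Y\le R$ be a positive integer. Suppose that $U\subset\T$ satisfies $|U\cap I|\le|U|Y^{-2}$ for every arc $I$ of length $1/R$. Let $\ell_y(\alpha)=2(x-y)\alpha+\xi_y$ with arbitrary $\xi_y\in\T$. Then every $1$-bounded sequence $b$ satisfies
\[
\frac1Y\sum_{|y|\le Y}\int_U|F_b(\ell_y(\alpha),\alpha)|\dd\alpha\ll x^\eps|U|^{5/6}\Bigl(\frac{RH^3}Y\Bigr)^{1/6}.
\]
\end{Lemma}

\begin{proof}
Let $m(B)=Y^{-1}\sum_{|y|\le Y}|\{\alpha\in U:(\ell_y(\alpha),\alpha)\in B\}|$. Then $\sum_Bm(B)\ll|U|$. If $(\ell_y(\alpha),\alpha)$ lies in a box which also meets the line of index $y'$, then
\[
\|2(y'-y)\alpha+\xi_y-\xi_{y'}\|=\|\ell_y(\alpha)-\ell_{y'}(\alpha)\|\ll1/R.
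\]
For $y\ne y'$ this confines $\alpha$ to $O(Y)$ arcs of length $1/R$, and hence to a subset of $U$ of measure $O(|U|/Y)$. There are $O(Y)$ pairs with $y=y'$. So by \eqref{time},
\[
\sum_Bm(B)^2\ll\frac1{xHY^2}\Bigl(Y|U|+Y^2\,\frac{|U|}Y\Bigr)\ll\frac{|U|}{xHY}.
\]
By H\"older's inequality, \eqref{vmvt} and \eqref{sample}, the quantity to be estimated is at most
\[
\Bigl(\sum_B\sup_B|F_b|^6\Bigr)^{1/6}\Bigl(\sum_Bm(B)\Bigr)^{2/3}\Bigl(\sum_Bm(B)^2\Bigr)^{1/6}\ll x^\eps H|U|^{5/6}(xHY)^{-1/6}.
\]
Since $H^5/x=RH^3$, this is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{restr}]
Fix a small $\tau>0$. Let $x^{-1}\le\delta\le x^{-\tau}$ and
\[
U=\{\alpha\in\T:|S_a(\alpha)|\ge\delta H\}.
\]
We shall prove that
\begin{equation}\label{goal}
|U|\le\delta^{-r_0}(xH)^{-1}
\end{equation}
when $x$ is large in terms of $\theta$ and $\tau$. Put $A=\delta^{-(6-r_0)}$. Then $A\ge x^{\tau(6-r_0)}$, so any positive power of $A$ absorbs a factor $x^\eps$. Since $6-r_1\ge2(2\theta-1)$, the choice of $r_0$ also gives
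\begin{equation}\label{sizes}
A^{10000}\le R\le H,\qquad \delta^{6-r_1}\le A^{-20000}.
\end{equation}
Suppose that \eqref{goal} is false, that is,
\begin{equation}\label{false}
|U|\delta^6>(AxH)^{-1}.
\end{equation}

\emph{Step 1. The dual sequence is essentially bounded.} Define a sequence $G$ by
\[
G(h)=\frac1{\delta|U|}\int_U\frac{S_a(\alpha)}{|S_a(\alpha)|}\,e\bigl(-\alpha(x+h)^2\bigr)\dd\alpha\qquad(h\in[H]).
\]
Then $\|G\|_1\ge\langle a,G\rangle\ge H$, and every sequence $b$ satisfies
\begin{equation}\label{dual}
|\langle b,G\rangle|\le\frac1{\delta|U|}\int_U|S_b|.
\end{equation}
On $U$ we have $|S_a|\ge\delta H$, and \eqref{false} says that $|U|\delta^6H^4>HR/A$. So the Cauchy--Schwarz inequality and \eqref{mixed} give
\begin{equation}\label{dualbound}
|\langle b,G\rangle|\le\Bigl(\frac1{|U|\delta^6H^4}\int_\T|S_b|^2|S_a|^4\Bigr)^{1/2}\le A\bigl(\|b\|_1+(H/R)^{1/2}\|b\|_2\bigr).
\end{equation}
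Write $G=G_1+G_2$ with $G_2=G\,1_{|G|>2A}$. Take $b=G_2$ in \eqref{dualbound} and use $\|G_2\|_1\le\|G_2\|_2^2/(2A)$. We obtain $\|G_2\|_2\le2A(H/R)^{1/2}$, and therefore
\begin{equation}\label{tail}
\|G_2\|_1\le2AH/R.
\end{equation}
In particular $\|G_1\|_1\ge H/2$, so that $\|G_1\|_2^2\ge H/4$.

\emph{Step 2. Applying the inverse theorem.} From now on let $b=G_1/(2A)$. This sequence is $1$-bounded, and $\langle b,G\rangle\ge H/(8A)$. By \eqref{dual}, H\"older's inequality and \eqref{false},
\[
\int_\T|S_b|^6\ge|U|\delta^6\Bigl(\frac H{8A}\Bigr)^6\gg A^{-7}RH^3.
\]
Let $K=\lfloor A^{60}\rfloor$ and $Y=\lfloor A^{2000}\rfloor$, so that $K^5\le Y\le R$. Since $K^{-1/8}\ll A^{-15/2}$, Proposition \ref{inverse} shows that $\cU_Y(b)>K^{-5}\ge A^{-300}$. Hence there are $\xi_y\in\T$ such that the sequences
\[
b_y(h)=b(h+y)e(\xi_yh)1_{[H]}(h)
\]
satisfy $Y^{-1}\sum_{|y|\le Y}|\langle b_y,b\rangle|\ge A^{-300}H$. As $G=2Ab+G_2$, it follows from \eqref{tail} and \eqref{sizes} that
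\begin{equation}\label{lower}
\frac1Y\sum_{|y|\le Y}|\langle b_y,G\rangle|\ge A^{-299}H.
\end{equation}

\emph{Step 3. The contradiction.} Let $\ell_y(\alpha)=2(x-y)\alpha+\xi_y$. Replacing $h$ by $h-y$ shows that
\[
|S_{b_y}(\alpha)|\le|F_b(\ell_y(\alpha),\alpha)|+Y.
\]
By Lemma \ref{arcs}, \eqref{false} and \eqref{sizes}, every arc $I$ of length $1/R$ has
\[
|U\cap I|\le A^2\delta^{6-r_1}|U|\le|U|Y^{-2}.
\]
So Lemma \ref{lines} applies. Also \eqref{false} and $|U|\le1$ give $\delta^{-1}\le(AxH)^{1/6}\le H^{1/2}$. By \eqref{dual}, \eqref{false} and \eqref{sizes}, the left side of \eqref{lower} is therefore
\[
\ll x^\eps\Bigl(\frac{RH^3}{|U|\delta^6Y}\Bigr)^{1/6}+\frac Y\delta\ll x^\eps H\Bigl(\frac AY\Bigr)^{1/6}+YH^{1/2}\ll A^{-333}H.
\]
This contradicts \eqref{lower}, and \eqref{goal} is proved.

When $x^{-\tau}<\delta\le1$, the sixth moment bound in Lemma \ref{count} gives
\[
|U|\ll x^\eps\delta^{-6}(xH)^{-1}\le x^{\eps+\tau}\delta^{-r_0}(xH)^{-1}.
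\]
The set where $|S_a|\le H/x$ contributes at most $1$ to the moment of order $r_0$. Summing over dyadic values of $\delta$, we conclude that
\[
\int_\T|S_a|^{r_0}\ll_\tau H^{r_0-1}x^{-1+\eps+\tau}.
\]
Since $\tau$ was arbitrary, Theorem \ref{restr} follows.
\end{proof}

\end{document}
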